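# Public Announcements Are Exponentially Succinct for One and Two Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every number of agents and atoms, what it costs to eliminate public announcements from epistemic logic over S5 models. The blow-up is $2^{\Theta(N)}$ already for two agents and a single atom, and also for one agent with an infinite supply of atoms. Every signature containing neither of these has only finitely many formulas up to equivalence. This completes the answer to a problem of Lutz, for which the previous lower bound needed four agents.

The proofs rest on a quadratic bound on how often a formula can change its truth value while an agent's uncertainty grows. The bound counts only modal operators and allows arbitrary Boolean connectives. It also shows that "everybody knows" is exponentially succinct for two agents, and that circuits are exponentially more succinct than formulas in single-agent S5.

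## 1 Introduction

Suppose an agent knows only that a certain three-bit number is at most $t$. For $i=1,2,3$, starting at the most significant bit, she hears the announcement $\sigma_i$: "If you consider it possible that bit $i$ is set, then it is set." Figure 1 shows her remaining candidates. Only $t$ survives. So a few short announcements can express that *the greatest number she considers possible is odd*.

| initial candidates | after $\sigma_1$ | after $\sigma_2$ | after $\sigma_3$ |
|---|---|---|---|
| 000, …, 101 | 100, 101 | 100, 101 | 101 |
| 000, …, 110 | 100, 101, 110 | 110 | 110 |

*Fig. 1. Three announcements find the maximum, for $t=5$ and $t=6$.*

Public announcement logic (PAL) formalizes such statements. By Plaza's reduction [11], each of them can also be written in plain epistemic logic (EL). But the reduction copies every announcement into all later ones, and the length explodes. Could a better translation avoid this?

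Lutz [9] proved that it cannot if accessibility relations are arbitrary. He raised the same problem for the intended semantics S5, where they are equivalence relations. French, van der Hoek, Iliev, and Kooi [5,6] solved it for *at least four agents*. As far as we know, the cases of one, two, and three agents have remained open.

There is reason to suspect that few agents behave differently. In S5, repeating an agent's modality has no effect. Thus two agents admit only two non-redundant sequences of modalities of each length, and one agent admits no long ones at all. Indeed, bi-implication saves exponentially many symbols over arbitrary models but only polynomially many in single-agent S5 [3]. We show that announcements keep their full advantage.

**Contributions.** We let an agent's uncertainty grow step by step and count the *mind changes* of a formula, that is, the steps at which its truth value flips.

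- Subsection 3.1 proves that a tree of $m$ monotone queries has a *budget of $m^2$ mind changes*.
- Subsection 3.2 introduces *fans*, two-agent models on which every EL formula behaves like such a tree.
- Subsection 4.1 derives an *exponential lower bound for one agent* from the example above.
- Subsection 4.2 does so for *two agents and one atom*, using only repetitions of *one fixed announcement*.
- Subsection 4.3 lowers the number of agents from four to two for the other S5 result of [5], the *succinctness of "everybody knows"*. Here, we use a growing number of atoms.
- Subsection 4.4 assembles the *classification of all signatures* for PAL.

## 2 Knowledge and Announcements in Epistemic Models

We fix a finite nonempty set $A$ of agents and a countable set $P$ of atoms.

### 2.1 Epistemic Models and Public Announcement Logic

**Definition 1 (Epistemic model).** An *S5 model* $M=(W,(\sim_a)_{a\in A},V)$ consists of a set $W$ of worlds, an equivalence relation $\sim_a$ on $W$ for each agent, and a valuation $V\colon W\to 2^P$. The classes of $\sim_a$ are called *$a$-classes*.

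**Definition 2 (Public announcement logic).** PAL formulas are given by
$$\varphi ::= \top \mid p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \Diamond_a\varphi \mid \langle\varphi\rangle\varphi \qquad (p\in P,\ a\in A).$$
Atoms and connectives have their usual meaning, and

- $M,w\models\Diamond_a\varphi$ iff $M,v\models\varphi$ for some $v\sim_a w$;
- $M,w\models\langle\chi\rangle\varphi$ iff $M,w\models\chi$ and $M|\chi,w\models\varphi$, where $M|\chi$ is the restriction of $M$ to the worlds satisfying $\chi$.

EL is the fragment without announcements. The *length* $|\varphi|$ is the number of nodes in the syntax tree. Two formulas are *equivalent* if they agree at all worlds of all S5 models.

We use $\vee$, $\to$, and $K_a\varphi:=\neg\Diamond_a\neg\varphi$ as abbreviations. In all lower bounds, EL formulas may also contain *arbitrary Boolean connectives*.

Our constructions share the arithmetic of Figure 1. For $0\le x<2^n$, let $x_1,\dots,x_n$ be the bits of $x$, most significant first. Write $x\approx_i t$ if $x$ and $t$ agree on their first $i$ bits.

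**Lemma 1 (Prefixes of the maximum).** Let $0\le x\le t<2^n$ and $1\le i\le n$.

1. $t_i=1$ iff some $y\le t$ satisfies $y\approx_{i-1}t$ and $y_i=1$.
2. $x\approx_i t$ iff $x\approx_{i-1}t$ and ($x_i=1$ or $t_i=0$).

*Proof.* If $y\le t$ and $y\approx_{i-1}t$, then $y_i\le t_i$. This gives (2) and the "if" part of (1). For "only if", take $y=t$. ∎

### 2.2 The Cost of Eliminating Announcements

**Definition 3 (Elimination cost).** Let $\mathrm{cost}_{A,P}(N)$ be the least $L$ such that every PAL formula of length at most $N$ has an equivalent EL formula of length at most $L$.

The upper bounds are standard. We include their proofs for completeness.

**Proposition 1 (Upper bounds).** We have $\mathrm{cost}_{A,P}(N)\le 3^N$. If $P=\varnothing$, or if $|A|=1$ and $P$ is finite, the cost is bounded by a constant.

*Proof.* For EL formulas $\chi$ and $\psi$, obtain $\psi^\chi$ by recursively replacing each $\Diamond_a\theta$ in $\psi$ with $\Diamond_a(\chi\wedge\theta^\chi)$. By induction, $\psi^\chi$ in $M$ agrees with $\psi$ in $M|\chi$ at all worlds satisfying $\chi$. Moreover, $|\psi^\chi|\le|\psi|(|\chi|+2)$.

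Hence $\langle\chi\rangle\psi$ is equivalent to $\chi\wedge\psi^\chi$, and
$$|\chi\wedge\psi^\chi|+2\le(|\chi|+2)(|\psi|+2).$$
Eliminate the announcements of $\varphi$ from the inside out. By structural induction, the result $\varphi'$ satisfies $|\varphi'|+2\le3^{|\varphi|}$.

Without atoms, reflexivity makes every EL formula equivalent to $\top$ or $\neg\top$. With one agent, truth at a world depends only on its valuation and on the set of valuations in its class. For finite $P$, this leaves finitely many formulas up to equivalence. ∎

## 3 A Budget of Mind Changes

A *mind change* of a sequence $g\colon\{0,\dots,T\}\to\{0,1\}$ is a step $t\ge1$ with $g(t)\ne g(t-1)$. Let $\mathrm{mc}(g)$ be their number. This section bounds $\mathrm{mc}(g)$ for sequences defined by EL formulas.

### 3.1 Query Trees

As an equivalence class grows, the answer to "does the class contain a world of this kind?" can only go from no to yes. Nested modalities are harder to control, because the inner answers determine which question the outer modality asks.

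**Definition 4 (Query tree).** A *query tree* is a finite rooted tree in which each node $v$ carries a sequence $g_v\colon\{0,\dots,T\}\to\{0,1\}$, subject to the following condition. If $v$ has children $c_1,\dots,c_k$, there are nondecreasing sequences $q_{v,e}\colon\{0,\dots,T\}\to\{0,1\}$, one for each $e\in\{0,1\}^k$, with
$$g_v(t)=q_{v,(g_{c_1}(t),\dots,g_{c_k}(t))}(t)\qquad\text{for all }t.$$

A direct induction loses a constant factor at each level of nesting. We avoid this by treating the largest child separately.

**Lemma 2 (Quadratic budget).** If the subtree rooted at $v$ has $m$ nodes, then $\mathrm{mc}(g_v)\le m^2$.

*Proof.* By induction on $m$. A leaf carries a nondecreasing sequence, which changes at most once.

Otherwise, let the children $c_1,\dots,c_k$ have subtrees of sizes $m_1\ge\dots\ge m_k$, and put $\lambda=\sum_{i\ge2}\mathrm{mc}(g_{c_i})$. There are at most $\lambda$ steps at which one of $g_{c_2},\dots,g_{c_k}$ changes. They cut $\{0,\dots,T\}$ into at most $\lambda+1$ intervals on which these sequences are constant.

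On each interval, only two of the sequences $q_{v,e}$ matter, one for each value of $g_{c_1}$. Each of the two changes at most once. Inside the interval, $g_v$ can change only if $g_{c_1}$ or one of these two does. Counting also the steps between intervals, we obtain
$$\mathrm{mc}(g_v)\le \mathrm{mc}(g_{c_1})+2(\lambda+1)+\lambda\le m_1^2+3\sum_{i\ge2}m_i^2+2 .$$
Let $s=\sum_i m_i\ge1$. Since $m_1\ge m_i$,
$$s^2\ge m_1^2+\sum_{i\ge2}(m_i^2+2m_1m_i)\ge m_1^2+3\sum_{i\ge2}m_i^2 .$$
Thus $\mathrm{mc}(g_v)\le s^2+2\le(s+1)^2=m^2$. ∎

### 3.2 Fans

With few atoms, a world has to encode a number in the structure around it. This threatens the budget, since a formula might use that structure to store intermediate results. Our remedy is to put all values of $t$ into one model and have them *share* every $a$-class except the growing one. A shared class can supply fixed information, but a formula $\Diamond_a\psi$ evaluated there cannot depend on $t$.

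**Definition 5 (Template).** A *template* consists of

- a finite S5 model for two agents $a$ and $b$,
- an $a$-class $H$, no two distinct worlds of which are $b$-related, and
- *arrival times* $\tau\colon H\to\{0,\dots,T\}$, with a designated world $h_0\in H$ such that $\tau(h_0)=0$.

The $b$-class of a world $h\in H$ is its *petal*. All worlds of this petal inherit the arrival time of $h$. The worlds in no petal form the *background*.

**Definition 6 (Fan).** The *fan* $F$ of a template has a world $(t,y)$ for each petal world $y$ and each $t$ with $\tau(y)\le t\le T$. It also has a world $(*,y)$ for each background world $y$. These *copies* of $y$ have the valuation of $y$, and
$$
\begin{aligned}
(s,y)\sim_b(t,z)&\iff y\sim_b z\text{ and }s=t,\\
(s,y)\sim_a(t,z)&\iff y\sim_a z\text{ and }(y\notin H\text{ or }s=t).
\end{aligned}
$$
All further agents have the identity relation. The $a$-class $H_t=\{(t,h)\mid h\in H,\ \tau(h)\le t\}$ is the *$t$-th hub*.

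Since $H$ is an $a$-class of the template, $F$ is an S5 model. Each formula $\Diamond_a\psi$ has a single truth value on $H_t$. We call this value, as a function of $t$, its *hub sequence*. An occurrence of a subformula $\Diamond_a\psi$ is *outermost* if it is not in the scope of another $\Diamond_a$.

**Lemma 3 (Locality).** Let $\varphi$ be an EL formula whose outermost $\Diamond_a$-subformulas have hub sequences $g_1,\dots,g_k$. For each petal world $y$, there is a Boolean function $f_{\varphi,y}$ such that, for all copies $(t,y)$,
$$F,(t,y)\models\varphi\iff f_{\varphi,y}(g_1(t),\dots,g_k(t))=1.$$

*Proof.* By induction on $\varphi$, for all $y$ simultaneously.

- *Atoms and $\top$* have the same value at all copies of $y$.
- *Boolean connectives* are handled by composing the functions of their arguments.
- *Case $\Diamond_b\psi$.* The $b$-class of $(t,y)$ consists of all $(t,z)$ with $z$ in the petal of $y$. Take the disjunction of the functions $f_{\psi,z}$.
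- *Case $\Diamond_c\psi$ for a further agent $c$.* Take $f_{\psi,y}$.
- *Case $\Diamond_a\psi$.* The formula is its own only outermost $\Diamond_a$-subformula. If $y\in H$, its value at $(t,y)$ is $g_1(t)$. If $y\notin H$, all copies of $y$ lie in one $a$-class, so a constant function suffices. ∎

**Theorem 1 (Budget of a formula).** Let $\varphi$ be an EL formula with $m$ occurrences of $\Diamond_a$. In every fan, the truth value of $\varphi$ at $(t,h_0)$ has at most $m^2$ mind changes.

*Proof.* Arrange the occurrences of $\Diamond_a$-subformulas in a forest, where the children of $\Diamond_a\psi$ are the outermost $\Diamond_a$-subformulas of $\psi$. Label each node with its hub sequence. For a node $v=\Diamond_a\psi$, put
$$q_{v,e}(t)=\bigvee_{h\in H,\ \tau(h)\le t}f_{\psi,h}(e).$$
This is nondecreasing in $t$. By Lemma 3, it satisfies the equation of Definition 4. So the forest consists of query trees, of sizes $m_1,\dots,m_k$ with sum $m$.

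By Lemma 3 for $y=h_0$, the value of $\varphi$ at $(t,h_0)$ changes only when the sequence of some root changes. By Lemma 2, this happens at most $\sum_i m_i^2\le m^2$ times. ∎

We say that a formula *detects $n$-bit oddness* if, in some fan with $T=2^n-1$, it holds at $(t,h_0)$ precisely for odd $t$. Such a formula has $2^n-1$ mind changes.

**Corollary 1.** If a formula detects $n$-bit oddness, then every equivalent EL formula has at least $\sqrt{2^n-1}$ occurrences of $\Diamond_a$.

## 4 Exceeding the Budget

It remains to detect oddness with formulas of length $O(n)$. Throughout this section, $n\ge1$, $T=2^n-1$, and $x$ ranges over $0,\dots,T$. Atoms that are not mentioned are false everywhere.

### 4.1 One Agent

We return to Figure 1. Let
$$\sigma_i:=\Diamond_a p_i\to p_i,\qquad \varphi_n:=\Diamond_a\langle\sigma_1\rangle\cdots\langle\sigma_n\rangle p_n .$$

**Theorem 2 (One agent).** The formula $\varphi_n$ has length $O(n)$, and every equivalent EL formula has at least $\sqrt{2^n-1}$ modal operators.

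*Proof.* Take the template whose only worlds are those of $H=\{h_0,\dots,h_T\}$. Let $\tau(h_x)=x$, let $p_i$ hold at $h_x$ iff $x_i=1$, and let $\sim_b$ be the identity. (If $A=\{a\}$, this relation is merely auxiliary.)

We claim that, after the first $i$ announcements, the remaining worlds of $H_t$ are the $(t,h_x)$ with $x\le t$ and $x\approx_i t$. This is clear for $i=0$. If it holds for $i-1$, then Lemma 1(1) shows that $\Diamond_a p_i$ is now true in $H_t$ iff $t_i=1$. By Lemma 1(2), $\sigma_i$ retains exactly the worlds with $x\approx_i t$.

In the end, only $(t,h_t)$ remains of $H_t$, and it satisfies $p_n$ iff $t$ is odd. Corollary 1 applies. ∎

**Corollary 2 (Circuits).** In single-agent S5, there are EL formulas with $O(n)$ distinct subformulas all of whose EL equivalents have length $2^{\Omega(n)}$.

*Proof.* Let $\alpha_0=\top$ and $\alpha_i=\alpha_{i-1}\wedge(\Diamond_a(\alpha_{i-1}\wedge p_i)\to p_i)$. In every model, $\alpha_i$ defines the worlds that survive $\sigma_1,\dots,\sigma_i$. So $\Diamond_a(\alpha_n\wedge p_n)$ is equivalent to $\varphi_n$. ∎

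### 4.2 Two Agents, One Atom, One Announcement

With a single atom, we cannot afford to name bit $i$ in round $i$. Instead, we attach a *fuse* of $i-1$ segments to this bit. Each announcement burns one segment of every fuse, and a bit is read when its fuse has run out.

**Definition 7 (Fuse template).** Give every number $x$ an additional bit $x_{n+1}:=1$. The worlds are

- the worlds $h_x$, which form $H$, falsify $p$, and have $\tau(h_x)=x$;
- a *port* $o_{x,i}$ of *index* $i$ whenever $1\le i\le n+1$ and $x_i=1$, which satisfies $p$;
- a *segment* $\{u_{i,j},v_{i,j}\}$ whenever $1\le j<i\le n+1$, with $p$ false at $u_{i,j}$ and true at $v_{i,j}$.

The $b$-classes are the segments and the petals $\{h_x\}\cup\{o_{x,i}\mid x_i=1\}$. The $a$-classes are
$$H,\qquad \{o_{x,i}\mid x_i=1\}\cup\{u_{i,1}\}\ \text{ for each }i,\qquad \{v_{i,j},u_{i,j+1}\}\ \text{ for each }j<i,$$
where the nonexistent worlds $u_{i,i}$ are left out.

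For instance, a number $x$ with $x_3=1$ gives rise to the path
$$h_x\ \sim_b\ o_{x,3}\ \sim_a\ u_{3,1}\ \sim_b\ v_{3,1}\ \sim_a\ u_{3,2}\ \sim_b\ v_{3,2}.$$
The segments form the background, and we identify them with their copies in the fan.

The following formulas do not depend on $n$:
$$
\begin{aligned}
\beta&:=\Diamond_bK_ap, &\qquad \chi_1&:=\neg K_ap,\\
\chi_2&:=\Diamond_b(p\wedge\neg K_ap), &\qquad \chi_3&:=\bigl(\neg p\wedge\Diamond_a(\neg p\wedge\beta)\bigr)\to\beta .
\end{aligned}
$$
Here $\beta$ reads the current bit, $\chi_1$ and $\chi_2$ burn the fuses, and $\chi_3$ takes the role of $\sigma_i$. Put $\chi:=\chi_1\wedge\chi_2\wedge\chi_3$.

Let $F$ be the fan of the fuse template. For $1\le r\le n$, let $F^r$ be its restriction to

- the hub worlds $(t,h_x)$ with $x\approx_{r-1}t$,
- all copies of ports of index at least $r$, and
- the segments $\{u_{i,j},v_{i,j}\}$ with $j\le i-r$.

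In particular, $F^1=F$.

**Lemma 4 (One round).** In $F^r$, the formula $\beta$ holds at a hub world $(t,h_x)$ iff $x_r=1$. If $r<n$, then $F^r|\chi=F^{r+1}$.

*Proof.* We first determine where $K_ap$ holds in $F^r$. It fails at hub worlds and at the $u_{i,j}$, since they falsify $p$. The $a$-class of a port of index $i$ contains a $\neg p$-world iff $u_{i,1}$ is present, that is, iff $i>r$. The $a$-class of $v_{i,j}$ contains one iff $u_{i,j+1}$ is present, that is, iff $j<i-r$.

Hence $K_ap$ holds exactly at the ports of index $r$ and at the fuse ends $v_{i,i-r}$ for $i>r$. The $b$-class of $(t,h_x)$ contains such a world iff $x_r=1$. This proves the first claim.

For the second, we consider the three conjuncts of $\chi$.

- $\chi_1$ fails exactly at the ports of index $r$ and at the fuse ends.
- $\chi_2$ holds at all hub worlds and ports, because their $b$-classes contain a port of index $n+1>r$. It holds on a segment $\{u_{i,j},v_{i,j}\}$ iff $j<i-r$.
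- $\chi_3$ holds at all $p$-worlds. It also holds at each $u_{i,j}$, which is the only $\neg p$-world in its $a$-class. At a hub world $(t,h_x)$, its premise is true iff $t_r=1$, by the first claim and Lemma 1(1). By Lemma 1(2), $\chi_3$ holds there iff $x\approx_r t$.

So $\chi$ removes the ports of index $r$, the last segment of each nonempty fuse, and the hub worlds with $x\not\approx_r t$. It removes nothing else. The result is $F^{r+1}$. ∎

Let $\psi_n:=\Diamond_a\langle\chi\rangle\cdots\langle\chi\rangle\beta$, with $n-1$ announcements.

**Theorem 3 (Two agents, one atom).** The formula $\psi_n$ has length $O(n)$, and every equivalent EL formula has at least $\sqrt{2^n-1}$ modal operators.

*Proof.* By Lemma 4, the announcements turn $F$ into $F^n$. Thus $\psi_n$ holds at $(t,h_0)$ iff some $x\le t$ has $x\approx_{n-1}t$ and $x_n=1$. By Lemma 1(1), this means that $t$ is odd. Corollary 1 applies. ∎

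### 4.3 Everybody Knows

Extend EL by an operator $\Diamond_E$, where $\Diamond_E\varphi$ has the meaning of $\bigvee_{c\in A}\Diamond_c\varphi$. It is the dual of "everybody knows". In a fan, $\Diamond_E$ can query a hub while preserving one bit in each petal. This suffices to exceed the budget.

Using atoms $q$, $s_j$, and $r_j$, let
$$\varepsilon_0:=q,\qquad \varepsilon_j:=\neg\Diamond_b\bigl(r_j\wedge\Diamond_E(s_j\wedge\varepsilon_{j-1})\bigr),\qquad \eta_n:=\Diamond_a(s_{2n-1}\wedge\varepsilon_{2n-2}).$$

**Theorem 4 (Everybody knows).** For two or more agents, $\eta_n$ has length $O(n)$, and every equivalent EL formula has at least $\sqrt{2^n-1}$ modal operators.

*Proof.* The template has two petals $[x,0]$ and $[x,1]$ for every $x$, both with arrival time $x$. Each consists of a world in $H$, an *entry*, and an *exit*. The three $a$-classes are $H$, the set of entries, and the set of exits. The designated world $h_0$ is the $H$-world of $[0,0]$.

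For $1\le i\le n$, we assign roles to petals:

| round $j$ | senders | receivers |
|---|---|---|
| $2i-1$ | $[x,0]$ with $x_i=1$ | $[x,1]$ with $x_i=0$ |
| $2i$ | $[x,1]$ with $x_i=1$ | $[x,0]$ with $x_i=0$ |

The atom $q$ holds exactly on the petals $[x,0]$. The atom $s_j$ holds exactly at the entries and at the $H$-worlds of the senders of round $j$. The atom $r_j$ holds exactly at the exits and at the $H$-worlds of the receivers of round $j$.

Fix $t$. Each $\varepsilon_j$ is constant on each $b$-class of the fan. For $x\le t$, let $\ell_j[x,c]$ be its value on the $t$-th copy of $[x,c]$. Let $\gamma_j$ state that some sender $[x,c]$ of round $j$ with $x\le t$ has $\ell_{j-1}[x,c]$ true.

Consider $\Diamond_E(s_j\wedge\varepsilon_{j-1})$ on the $t$-th copy of $[x,c]$. At the exit, its value is $\ell_{j-1}[x,c]$, because the petal's entry satisfies $s_j$ and no exit does. At the hub world, its value is $\ell_{j-1}[x,c]\vee\gamma_j$. Therefore,
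$$\ell_j[x,c]=\begin{cases}\neg(\ell_{j-1}[x,c]\vee\gamma_j)&\text{if $[x,c]$ is a receiver of round $j$},\\ \neg\ell_{j-1}[x,c]&\text{otherwise.}\end{cases}$$

We show by induction on $i$ that
$$\ell_{2i}[x,0]\iff x\approx_i t\qquad\text{and}\qquad \ell_{2i}[x,1]\iff x\not\approx_i t .$$
For $i=0$, this follows from the valuation of $q$. Assume it for $i-1$.

- *Round $2i-1$.* By Lemma 1(1), $\gamma_{2i-1}$ holds iff $t_i=1$. So $\ell_{2i-1}[x,1]$ holds iff $x\approx_{i-1}t$ and ($x_i=1$ or $t_i=0$). By Lemma 1(2), this means $x\approx_i t$. Also, $\ell_{2i-1}[x,0]$ holds iff $x\not\approx_{i-1}t$.
- *Round $2i$.* Now $\gamma_{2i}$ states that some $x\le t$ has $x\approx_i t$ and $x_i=1$, which again means $t_i=1$. The same calculation shows that $\ell_{2i}[x,0]$ holds iff $x\approx_i t$. Finally, $\ell_{2i}[x,1]=\neg\ell_{2i-1}[x,1]$.

At $(t,h_0)$, the formula $\eta_n$ has the value $\gamma_{2n-1}$, so it holds iff $t$ is odd. Corollary 1 applies. ∎

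With one agent, $\Diamond_E$ is $\Diamond_a$. The number of agents in Theorem 4 is thus optimal.

### 4.4 The Cost for Every Signature

**Theorem 5 (Classification).** Over S5 models,
$$\mathrm{cost}_{A,P}(N)=\begin{cases}2^{\Theta(N)}&\text{if $P$ is infinite, or if $|A|\ge2$ and $P\ne\varnothing$},\\ O(1)&\text{otherwise.}\end{cases}$$

*Proof.* Proposition 1 gives both upper bounds. Choose a constant $d$ with $|\varphi_n|,|\psi_n|\le dn$ for all $n\ge1$. For $N\ge d$, put $n=\lfloor N/d\rfloor$. Then $\mathrm{cost}_{A,P}(N)\ge\sqrt{2^n-1}$ follows from Theorem 2 if $P$ is infinite, and from Theorem 3 if $|A|\ge2$ and $P\ne\varnothing$. ∎

*Remark 1 (Other classes of models).* Each lower bound uses equivalence on just one finite S5 model per $n$. So the bounds also hold over every class containing the finite S5 models, such as those for K, T, S4, K45, and KD45.

*Remark 2 (Group knowledge).* Theorems 2–4 remain true if the equivalent formula may use common and distributed knowledge. In the fan of Theorem 2, all relations except $\sim_a$ are the identity. In the other two fans, $\sim_a\cap\sim_b$ is the identity and $\sim_a\cup\sim_b$ connects the whole model. Thus, on each of these fans, such an operator applied to $\theta$ can be replaced by one of $\theta$, $K_a\theta$, $K_b\theta$, $\top$, and $\neg\top$. This does not increase the number of modal operators.

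## 5 Conclusion and Related Work

Over S5, announcements are exponentially succinct in every signature that can express infinitely many properties. With two agents, it suffices to repeat one announcement about one atom.

In the study of *modal succinctness*, the closest results are those of French et al. [5,6]. They treat announcements and "everybody knows" for at least four agents, using the formula-size games of Adler and Immerman [1]. For unrestricted relations, van Ditmarsch, Fan, van der Hoek, and Iliev [4] reduced Lutz's theorem [9] to one modality and one atom. By Proposition 1, that signature admits no gap over S5.

Pfau [10] separates modal circuits from formulas on several classes of models by means of bi-implication. The polynomial translation of Berkholz, Kuske, and Schwarz [3] rules out this route for single-agent S5. Corollary 2 shows that the separation holds there nevertheless.

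Our counting argument has its roots in the theory of *bounded queries*. Mind changes are a classic tool there [2], and oddness of a maximum is a standard hard problem [8,13]. Gottlob [7] showed that trees of NP queries can be evaluated with logarithmically many queries and applied this to Carnap's modal logic. Lemma 2 is a combinatorial counterpart of his result, proved with the distinction between heavy and light children [12]. Shortening a path by repeated announcements is familiar from the consecutive numbers puzzle. Fans are what make such counting applicable to two-agent formulas, which can travel back and forth between equivalence classes.

Theorems 2 and 4 count each atom as one symbol, as is customary. If indices are written in binary, their bounds become $2^{\Omega(N/\log N)}$ in the bit length $N$, while Theorem 3 is unaffected. A growing number of atoms is necessary in Theorem 2. We leave open whether Theorem 4 holds with a fixed number.
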